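\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{1em}{}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ekt}{\mathbb E(\kappa,\tau)}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the rigidity of stable constant mean curvature
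disks with circular boundary in homogeneous three-manifolds}\\[.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that $H>0$, $4H^2+\kappa>0$ and $\kappa\leq4\tau^2$. We give a short
proof of Bueno's theorem that spherical caps are the only stable immersed disks
of constant mean curvature $H$ spanning a circle in $\ekt$. It rests on one
boundary identity and the open mapping theorem. As a complement, we show that
stability is not needed when the circle is traversed once.
\end{abstract}

\section{Introduction}

Three classical theorems single out the round sphere among the closed surfaces
of constant mean curvature (CMC) in $\R^3$. It is the only one of genus zero
(Hopf \cite{hop}), the only embedded one (Alexandrov \cite{ale}), and the only
stable one (Barbosa and do Carmo \cite{bdc}). Each of them suggests a question
about compact surfaces spanning a circle, where the expected answer is a
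spherical cap; see \cite{loplibro}. Al\'ias, L\'opez and Palmer \cite{alp}
obtained this answer for stable disks. For disks whose boundary traverses the
circle once, stability was recently removed by Espinar \cite{esp} and by Maximo
and Nunes \cite{manu}, and then by L\'opez \cite{lop2} in $\mathbb S^3$ and
$\mathbb H^3$.

The same questions arise in the simply connected homogeneous spaces $\ekt$, which
fiber over the surface $\mathbb M^2(\kappa)$ of curvature $\kappa$ with bundle
curvature $\tau$. If $4H^2+\kappa>0$, the space contains a rotational sphere
$S_H$ of mean curvature $H$, and Abresch and Rosenberg \cite{abro1,abro2} extended
Hopf's theorem to it by means of a holomorphic quadratic differential. Stable
disks spanning a circle were characterized by Zhang \cite{zha} for $\tau=0$, and
by Bueno \cite{bue} in the form stated below.

A \emph{circle} is a non-constant orbit $\Gamma$ of the group of rotations about
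a fiber. A \emph{spherical cap} is one of the two parts into which a parallel
divides $S_H$. Immersions are smooth and regular up to the boundary, and
$\psi:M\to\ekt$ has \emph{circular boundary} if $\psi(\partial M)$ is a circle.
As in \cite{bue}, the circle may be covered any number of times.

\begin{teo}[Bueno \cite{bue}]\label{th}
Assume that $H>0$ and
\begin{equation}\label{hyp}
4H^2+\kappa>0,\qquad \kappa\leq4\tau^2 .
\end{equation}
Every stable immersion $\psi:M\to\ekt$ of a closed disk with constant mean
curvature $H$ and circular boundary is an embedding onto a closed spherical cap
of $S_H$.
\end{teo}

Our purpose is to give a simpler proof. We keep the starting point of
\cite{alp,bue}: by Courant's theorem, the conormal derivative $v$ of the
rotational Jacobi function changes sign at most twice. From \cite{bue} we also
take the idea of comparing $v$ with the Abresch--Rosenberg differential $\Q$
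along the boundary. There the comparison uses a computation in a Darboux frame, a
flux formula, a holomorphic factor built by solving a Dirichlet problem, and a
count of sign changes by Fourier series. The case $\tau=0$ is treated apart.

We need none of these steps. The Killing equation for the rotation field $X$ gives
in a few lines
$$
\Q(X,X)=(H+i\tau)(iv-f)-\left(\tau^2-\tfrac{\kappa}{4}\right)f^2
\qquad\text{on }\partial M,
$$
for a real function $f$ that satisfies $Hf>-1/2$ by Cauchy--Schwarz. This is a
rearrangement of the boundary formula in \cite[Section 3.2]{bue}. In this form it
shows that an explicit multiple of $\Q$ is a holomorphic function which vanishes
at the center of the disk and whose boundary values miss a ray issuing from $0$.
Such a function is zero. The Poincar\'e--Hopf theorem then shows that $\psi$
covers a single cap, and covers it once.

The function $f$ also allows us to adapt Espinar's argument \cite{esp}, with
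Daniel's correspondence \cite{dan} in place of Lawson's. This answers, in the
range \eqref{hyp} and for a boundary traversed once, a question left open in
\cite{bue}. We omit the space forms $\kappa=4\tau^2$, which are covered by
\cite{esp,lop2,manu}.

\begin{teo}\label{th2}
Assume that $H>0$, $4H^2+\kappa>0$ and $\kappa<4\tau^2$. Every immersion
$\psi:M\to\ekt$ of a closed disk with constant mean curvature $H$ that maps
$\partial M$ diffeomorphically onto a circle is an embedding onto a closed
spherical cap of $S_H$.
\end{teo}

Section \ref{sec2} fixes the notation, states the known results that we use and
proves two lemmas on the disk. Theorem \ref{th} is proved in Section \ref{sec3}.
Section \ref{sec4} contains the proof of Theorem \ref{th2} and plays no role in
that of Theorem \ref{th}.

\section{Preliminaries}\label{sec2}

Throughout the paper we write
$$
c=H+i\tau,\qquad \beta=\tau^2-\kappa/4 .
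$$
With this notation, \eqref{hyp} reads $0\leq\beta<|c|^2$.

Take cylindrical coordinates $(r,\theta,z)$ about the axis of the circle. The
metric of $\ekt$ is
$$
\frac{dr^2+r^2d\theta^2}{\delta^2}+(dz-\tau m\,d\theta)^2,\qquad
\delta=1+\frac{\kappa r^2}{4},\qquad m=\frac{r^2}{\delta}.
$$
The unit vertical Killing field $\xi=\partial_z$ satisfies
$\onabla_U\xi=\tau U\wedge\xi$, and the rotations are generated by the Killing
field $X=\partial_\theta$. Since $r^2/\delta^2=m-\kappa m^2/4$ and
$dm=2r\,dr/\delta^2$,
\begin{equation}\label{X}
\langle X,\xi\rangle=-\tau m,\qquad |X|^2=m+\beta m^2,\qquad
\onabla m=2X\wedge\xi .
\end{equation}
Moreover,
\begin{equation}\label{Y}
\onabla_UX=Y\wedge U,\qquad\text{where}\quad Y=\tau X+(1+2\beta m)\xi .
\end{equation}
Indeed, $\onabla X$ is skew-symmetric, so it is the cross product with some vector
$Y$. This vector is determined, off the axis, by
$$
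Y\wedge\xi=\onabla_X\xi=\tau X\wedge\xi,\qquad
Y\wedge X=-\tfrac12\onabla|X|^2=(1+2\beta m)\,\xi\wedge X .
$$
If $\kappa>0$ the coordinates miss one fiber. Both $X$ and $m$ extend smoothly to
it, so \eqref{X} and \eqref{Y} hold in the whole space.

Consider an immersed surface with unit normal $N$, second fundamental form
$\sigma(U,V)=-\langle\onabla_UN,V\rangle$ and constant mean curvature
$H=\frac12\operatorname{tr}\sigma$. Its complex structure is $JU=N\wedge U$. The
Abresch--Rosenberg differential is the quadratic differential given on tangent
vectors by
\begin{equation}\label{Q}
\Q(U,U)=c\left(\sigma(U,U)-H|U|^2-i\sigma(U,JU)\right)
+\beta\left(\langle\xi,U\rangle-i\langle\xi,JU\rangle\right)^2 .
\end{equation}
It is holomorphic \cite{abro1,abro2}; see \cite{femi} for this normalization. In
particular it vanishes on $S_H$.

The sphere $S_H$ meets its axis at two points, the \emph{poles}, and the other
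orbits of the rotations in it are the \emph{parallels}. It is embedded when
$\kappa\leq0$ or $\tau=0$, being the union of two graphs over a disk of the base
(see \cite{abro2,dhm}). It is also embedded when $0<\kappa\leq4\tau^2$, by the
explicit profile curve in \cite[proof of Theorem 1(i)]{tor}.

The Jacobi operator is $L=\Delta+|\sigma|^2+\mathrm{Ric}(N)$. The normal
component of any ambient Killing field lies in its kernel. A compact CMC surface
$M$ is \emph{stable} if $-\int_MwLw\geq0$ for all smooth $w$ with
$w|_{\partial M}=0$ and $\int_Mw=0$. Let $\lambda_1<\lambda_2\leq\cdots$ be the
Dirichlet eigenvalues of $-L$, counted with multiplicity. Stability implies
$\lambda_2\geq0$, because some nontrivial combination of the first two
eigenfunctions has mean zero. By Courant's theorem \cite{cohi}, an eigenfunction
for $\lambda_k$ has at most $k$ nodal domains.

When $M$ is a disk, we identify it with the closed unit disk $\overline\D$ by a
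conformal diffeomorphism, with complex coordinate $\zeta$.

\subsection{Two lemmas on the disk.}

The first lemma is the nodal domain argument of \cite{alp,bue}, in the form that
we need. The function $P$ is the usual one from the Sturm--Hurwitz theorem, and it
also appears in \cite{bue}.

\begin{lem}\label{nodal}
Let $M=\overline\D$ be stable, let $Lu=0$ with $u|_{\partial M}=0$, and let $v$
be a nonzero constant multiple of the conormal derivative of $u$. Then there are
$a\in\mathbb C$ and $b\in\R$, not both zero, such that
$P(\zeta)=a\zeta+b+\bar a/\zeta$ satisfies $Pv\geq0$ on $\partial\D$.
\end{lem}

\begin{proof}
If $v$ does not change sign, take $P=\pm1$. Otherwise $u$ takes both signs and is
an eigenfunction with eigenvalue $0\leq\lambda_2$. By Courant's theorem,
$\{u>0\}$ and $\{u<0\}$ are connected. Suppose that $v$ had alternating signs at
four cyclically ordered points. We could join the first to the third through one
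of these sets, and the second to the fourth through the other. The two paths would
have to cross, which is impossible. Hence $\partial\D$ splits into two arcs, with
$v\geq0$ on one and $v\leq0$ on the other. On $\partial\D$ we have
$P=2\re(a\zeta)+b$, so it suffices to choose this affine function to vanish at the
endpoints of the arcs and to be positive inside the first one.
\end{proof}

\begin{lem}\label{ray}
Let $G$ be continuous on $\overline\D$ and holomorphic in $\D$, with $G(0)=0$. If
$G(\partial\D)$ misses the ray $\{-is:s>0\}$, then $G\equiv0$.
\end{lem}

\begin{proof}
Otherwise $G$ is open in $\D$, so the compact set
$\{s\geq0:-is\in G(\overline\D)\}$ has a positive maximum $s_0$. The value $-is_0$
is not taken in $\D$, by openness, nor on $\partial\D$, by hypothesis.
\end{proof}

\section{Proof of Theorem \ref{th}}\label{sec3}

Let $\psi:M\to\ekt$ be a CMC immersion of a disk with circular boundary $\Gamma$,
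and assume $H>0$ and \eqref{hyp}. Along $\partial M$ the field $X$ is nonzero and
tangent to the boundary, and $m$ and $|X|$ are constant. Thus $u=\langle X,N\rangle$
satisfies $Lu=0$ and $u|_{\partial M}=0$. On $\partial M$ we define
$$
v=du(JX),\qquad j=\langle\xi,JX\rangle=\langle N,X\wedge\xi\rangle,\qquad f=j+Hm .
$$
Note that $v$ is $\pm|X|$ times the conormal derivative of $u$.

\subsection{The boundary identity.}

The following is the only computation in the proof.

\begin{pro}\label{identity}
On $\partial M$ we have $Hf>-1/2$ and
\begin{equation}\label{key}
\Q(X,X)=c\,(iv-f)-\beta f^2 .
\end{equation}
\end{pro}

\begin{proof}
By \eqref{X} and $4H^2+\kappa>0$,
$$
j^2\leq|X\wedge\xi|^2=m-\frac{\kappa}{4}m^2\leq m+H^2m^2<\Big(Hm+\frac1{2H}\Big)^2,
$$
which gives $Hf>-1/2$. Next, \eqref{Y} shows that
$du(U)=-\langle Y,JU\rangle-\sigma(X,U)$ for every vector $U$ tangent to $M$ at a
boundary point. Take $U=X$ and $U=JX$. Since $du(X)=0$ and
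$\langle Y,X\rangle=-\tau\beta m^2$, we get
$$
\sigma(X,X)=-(1+2\beta m)\,j,\qquad \sigma(X,JX)=-v-\tau\beta m^2 .
$$
Together with \eqref{X}, this yields
\begin{align*}
\sigma(X,X)-H|X|^2-i\sigma(X,JX)&=iv-f-\beta m\,(2f-cm),\\
\langle\xi,X\rangle-i\langle\xi,JX\rangle&=-i\,(f-cm).
\end{align*}
Substituting in \eqref{Q} and using $cm(2f-cm)+(f-cm)^2=f^2$ gives \eqref{key}.
\end{proof}

\subsection{The vanishing of $\Q$ and $v$.}

This is the only step that uses stability.

\begin{pro}\label{vanish}
If $\psi$ is stable, then $\Q\equiv0$ on $M$ and $v\equiv0$ on $\partial M$.
\end{pro}

\begin{proof}
Write $\Q=q\,d\zeta^2$, take $P$ from Lemma \ref{nodal}, and set
$$
G=-\zeta^2P\,q/c .
$$
This function is continuous on $\overline\D$ and holomorphic in $\D$, and
$G(0)=0$. On $\partial\D$ we have $d\zeta(X)=i\rho\zeta$ with $\rho$ real and
nowhere zero, so $\Q(X,X)=-\rho^2\zeta^2q$. By \eqref{key},
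\begin{equation}\label{G}
\rho^2G=iPv-Pf\Big(1+\frac{\beta f}{c}\Big)\qquad\text{on }\partial\D .
\end{equation}
Since $0\leq\beta<|c|^2$ and $Hf>-1/2$,
\begin{equation}\label{pos}
\re\Big(1+\frac{\beta f}{c}\Big)=1+\frac{\beta}{|c|^2}\,Hf>0 .
\end{equation}
At a boundary point where $\re G=0$ we therefore have $Pf=0$, and then
$\rho^2G=iPv$ with $Pv\geq0$. So $G(\partial\D)$ misses the ray of Lemma
\ref{ray}. Hence $G\equiv0$, and thus $\Q\equiv0$. Now \eqref{key} reads
$iv=f(1+\beta f/c)$. By \eqref{pos} its real part gives $f=0$, and so $v=0$.
\end{proof}

\subsection{The spherical cap.}

Theorem \ref{th} follows from Proposition \ref{vanish} and the next result.

\begin{pro}\label{cap}
If $\Q\equiv0$ and $v\equiv0$, then $\psi$ is an embedding onto a closed spherical
cap of $S_H$.
\end{pro}

\begin{proof}
The solution $u$ of $Lu=0$ has zero Cauchy data on $\partial M$, so $u\equiv0$ by
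unique continuation. Thus $X$ is tangent to $M$. It induces a Killing field on
$M$ that is nonzero and tangent along $\partial M$. Every zero of a nontrivial
Killing field on a surface has index $1$. By the Poincar\'e--Hopf theorem, $X$ has
exactly one zero $o$ in $M$. The tangent plane at $o$ is invariant under the
rotations, so $N(o)=\pm\xi$. We may then place $S_H$, by an ambient isometry, so
that it has a pole at $\psi(o)$ and mean curvature vector $HN(o)$ there. Its
rotations are the flow of $X$.

We claim that $\psi(M)\subset S_H$; the idea goes back to \cite{abro1}. Along a
unit speed geodesic $\gamma$ of a surface,
$$
\onabla_{\gamma'}\gamma'=\sigma(\gamma',\gamma')N,\qquad
\onabla_{\gamma'}N=-\sigma(\gamma',\gamma')\gamma'-\sigma(\gamma',J\gamma')J\gamma' .
$$
If $\Q\equiv0$, then \eqref{Q} expresses both coefficients as smooth functions of
$\gamma'$ and $N$. So $(\gamma,\gamma',N)$ solves the same system of ordinary
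differential equations on $M$ and on $S_H$. It follows that the set of interior
points of $M$ at which $\psi$ is tangent to $S_H$, with the same normal, is open.
It is also closed and contains $o$, which proves the claim.

In particular, $\Gamma$ is a parallel of $S_H$. It bounds two open caps, each
containing one pole. Over each of them $\psi$ is a proper local diffeomorphism, so
the number of preimages is constant. The poles are zeros of $X$, so $o$ is the
only point mapped to a pole. Hence one open cap $C$ is covered exactly once, and
the other is not covered at all. No interior point is mapped to $\Gamma$, because
$\psi$ is open in the interior. Two boundary points cannot have the same image,
because disjoint neighborhoods of them would have images overlapping in $C$. Thus
$\psi$ is a diffeomorphism onto $\overline C$.
\end{proof}

\begin{remark}
As in \cite{bue}, the proof also covers $\mathbb S^2(\kappa)\times\R$. The
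condition $\kappa\leq4\tau^2$ was used only for the embeddedness of $S_H$, which
holds there, and for \eqref{pos}. When $\tau=0$ we can do without \eqref{pos}:
since $c$ is real, \eqref{G} gives $\im G\geq0$ on $\partial\D$, so $\Q\equiv0$,
and the imaginary part of \eqref{key} gives $v\equiv0$.
\end{remark}

\section{Proof of Theorem \ref{th2}}\label{sec4}

Let $\Pi:\ekt\to\mathbb M^2(\kappa)$ be the fibration and $\omega$ the area form
of the base. The equation $\onabla_U\xi=\tau U\wedge\xi$ gives
\begin{equation}\label{dxi}
d\xi^\flat=-2\tau\,\Pi^*\omega .
\end{equation}
On a surface, $\Pi^*\omega$ restricts to $\nu=\langle N,\xi\rangle$ times the area
form.

We need the classical isoperimetric inequality on the sphere, for curves that may
cross themselves. We prove it by the device used in \cite{esp}, which is to
compare with the distance between antipodal points of $\mathbb S^3$.

\begin{lem}\label{iso}
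Let $g:M\to\mathbb S^2(k)$ be a smooth map of a disk into the sphere of curvature
$k$, and let $A=\int_Mg^*\omega$. If $\partial M$ is positively parametrized by
$\theta\in[0,2\pi]$, then
$$
2\pi\int_0^{2\pi}|g'|^2\,d\theta\geq4\pi A-kA^2 .
$$
\end{lem}

\begin{proof}
By scaling, assume $k=4$. Lift $g$ to the unit sphere $\mathbb S^3=\E(4,1)$, whose
fibers are great circles. By \eqref{dxi}, the lifted boundary loop $\gamma$
satisfies $\int_0^{2\pi}\langle\gamma',\xi\rangle=-2A$. Move each $\gamma(\theta)$
along its fiber by the amount
$$
\phi(\theta)=\int_0^\theta\Big(\frac{\pi-2A}{2\pi}-\langle\gamma',\xi\rangle\Big).
$$
Since $\phi(2\pi)=\pi$, the new curve joins antipodal points and has length at
least $\pi$. Its squared speed is $|g'|^2+(\pi-2A)^2/(4\pi^2)$. By Cauchy--Schwarz,
$\pi^2\leq2\pi\int_0^{2\pi}|g'|^2+(\pi-2A)^2$, which is the desired inequality.
\end{proof}

Now let $\psi$ be as in Theorem \ref{th2}, with the notation of Section
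\ref{sec3}. After applying the isometry $(r,\theta,z)\mapsto(r,-\theta,-z)$ if
necessary, the flow of $X$ parametrizes $\partial M$ positively, with period
$2\pi$. We have
$$
A:=\int_M\nu=\pi m .
$$
For $\tau\neq0$ this follows from Stokes' theorem, \eqref{dxi} and \eqref{X}. For
$\tau=0$ we have $\kappa<0$, and it follows from
$\Pi^*\omega=d(\frac12m\,d\theta)$.

Let $T$ be the tangent part of $\xi$, and put $\tilde\kappa=4H^2+\kappa>0$ and
$\tilde\tau=|c|$. Since $M$ is simply connected, Daniel's correspondence
\cite[Theorem 5.2]{dan} provides an isometric minimal immersion
$\tilde\psi:M\to\E(\tilde\kappa,\tilde\tau)$. It has the same function $\nu$, and
the tangent part of its vertical field is $\tilde T=(\tau T-HJT)/\tilde\tau$. It is
obtained by integrating a first order system with smooth coefficients, so it is
smooth up to the boundary. Along $\partial M$,
$$
\langle\tilde T,X\rangle=\frac{-\tau^2m+Hj}{\tilde\tau}
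=\frac{Hf}{\tilde\tau}-\tilde\tau m .
$$
By \eqref{dxi} in $\E(\tilde\kappa,\tilde\tau)$, the integral of this function is
$-2\tilde\tau A=-2\pi\tilde\tau m$. Hence $\int_0^{2\pi}f=0$.

The map $g=\Pi\circ\tilde\psi:M\to\mathbb S^2(\tilde\kappa)$ has
$\int_Mg^*\omega=A$. On $\partial M$, using $\beta-\tilde\tau^2=-\tilde\kappa/4$,
$$
|g'|^2=|X|^2-\langle\tilde T,X\rangle^2
=m-\frac{\tilde\kappa}{4}m^2+2Hmf-\frac{H^2}{\tilde\tau^2}f^2 .
$$
Integrating, we obtain
$$
2\pi\int_0^{2\pi}|g'|^2=4\pi A-\tilde\kappa A^2
-\frac{2\pi H^2}{\tilde\tau^2}\int_0^{2\pi}f^2 ,
$$
and Lemma \ref{iso} forces $f\equiv0$.

Thus $\langle N,X\wedge\xi\rangle=-Hm$ is a nonzero constant on $\partial M$. Both
$N$ and the rotation invariant field $X\wedge\xi$ lie in the plane normal to
$\Gamma$. By continuity, $N$ is rotation invariant along $\partial M$, that is,
$\onabla_XN=\onabla_NX$. The Killing equation and the symmetry of $\sigma$ then give
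$$
v=\langle\onabla_{JX}X,N\rangle+\langle X,\onabla_{JX}N\rangle
=\langle\onabla_XN-\onabla_NX,JX\rangle=0 .
$$
By \eqref{key}, $\Q$ vanishes on $\partial M$, and hence on $M$ by the maximum
principle. Proposition \ref{cap} completes the proof of Theorem \ref{th2}. \qed

\end{document}
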